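\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\lp}{\mathrm{val}^{\mathrm{LP}}}
\newcommand{\supp}{\mathrm{supp}}
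\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Dyes}{\cD_{\mathrm{yes}}}
\newcommand{\Dno}{\cD_{\mathrm{no}}}
\newcommand{\thF}{\vartheta_{\cF}}
\newcommand{\Gap}[3]{\mathsf{MaxCSP}(#1)[#2,\,#3]}
\newcommand{\one}{\mathbf{1}}

\title{A Sharp Threshold for Multi-Pass Streaming CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fei, Minzer and Wang showed that every constraint satisfaction problem (CSP) has a threshold curve $\thF$, given by its basic linear program. Distinguishing value at least $c$ from value at most $s$ takes constantly many passes and logarithmic space if $s<\thF(c)$, and polynomially many passes or polynomial space if $s>\thF(c)$. At distance $\eps$ below the curve, their algorithm uses a number of passes and an amount of space that are doubly exponential in $\poly(1/\eps)$. We prove the dichotomy with the optimal dependence on $\eps$. For every predicate family $\cF$, every $c\in(0,1)$, and every $\eps$, which may depend on the number $n$ of variables:
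\begin{enumerate}
\item Soundness $\thF(c)-\eps$ is achieved with $O(1/\eps)$ passes and $2^{O(1/\eps)}\log n$ space.
\item Soundness $\thF(c)+\eps$ requires $\eps^{O(1)}\sqrt n/p$ space with $p$ passes.
\end{enumerate}
Both bounds in the first item are optimal. In particular, we construct a CSP for which soundness $\thF(c)-\eps$ forces the product of passes and space to be at least $\min\{2^{\Omega(1/\eps)}\log n,\,n^{\Omega(1)}\}$. The window in which the complexity passes from $n^{o(1)}$ to $n^{\Omega(1)}$ therefore has width $\Theta(1/\log n)$ in the worst case. We also determine the threshold for deterministic algorithms, which shows that the dichotomy cannot be derandomized.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The approximability of constraint satisfaction problems in the multi-pass streaming model is governed by a linear program. Gap problems on one side of its integrality gap curve are easy, and those on the other side are hard~\cite{FMW25b}. This paper determines how quickly the complexity grows as one approaches the curve.

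\subsection{Constraint Satisfaction Problems}

Let $\Sigma$ be a finite alphabet and let $\cF\subseteq\{f:\Sigma^k\to\{0,1\}\}$ be a family containing a nonzero predicate. An instance $\cI$ on $n$ variables is a nonempty list of constraints $((v_{i,1},\dots,v_{i,k}),f_i)$, $i\in[m]$. Each applies some $f_i\in\cF$ to $k$ distinct variables. The value $\val_\cI$ is the largest fraction of the constraints satisfied by one assignment.

\begin{definition}
For $s<c$, the problem $\Gap{\cF}{c}{s}$ is to accept instances with $\val_\cI\ge c$ and to reject instances with $\val_\cI\le s$. A randomized algorithm may err with probability $1/3$.
\end{definition}

A $p$-pass, space-$S$ algorithm reads the list $p$ times in a fixed adversarial order and keeps $S$ bits of memory. As in~\cite{FMW25b}, we assume $m\le\poly(n)$.

\subsubsection{The Multi-Pass Dichotomy}

The basic linear program chooses a distribution on $\Sigma$ for each variable and a distribution on $\Sigma^k$ for each constraint, with consistent marginals. It maximizes the average probability that a constraint is satisfied. Let $\lp_\cI$ be its optimum, and set
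\[
\thF^*(c)=\inf\{\val_\cI:\lp_\cI\ge c\},\qquad \thF(c)=\min\{c,\thF^*(c)\}.
\]

\begin{theorem}[{\cite[Theorem 1.4]{FMW25b}}]\label{thm:FMW}
Fix $\cF$ and rational numbers $0<s<c<1$. If $s<\thF(c)$, then $\Gap{\cF}{c}{s}$ has a randomized algorithm with $O(1)$ passes and $O(\log n)$ space. If $s>\thF(c)$, then every $p$-pass algorithm for it needs $\Omega(n^{1/3}/p)$ space.
\end{theorem}

The lower bound extends an earlier result for Max-Cut~\cite{FMW25a}. It was later raised to $\max\{\Omega(\sqrt n/p),\,n2^{-O(p)}\}$ for fixed $c$ and $s$~\cite{FMW26}. The same linear program separates sublinear from linear space in a single pass~\cite{ABF26,FMW26,STV26}.

The algorithm of Theorem~\ref{thm:FMW} simulates a local algorithm of Yoshida~\cite{Yos11}, as does the single-pass algorithm of~\cite{ABF26}. For $s=\thF(c)-\eps$ it makes $\exp(\exp(\poly(1/\eps)))$ passes and stores as many words~\cite[Section 4.3]{FMW25b}. We know of no better published bound for general CSPs. We also know of no published result excluding an algorithm with $\poly(1/\eps,\log n)$ passes and space.

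\subsection{Main Results}

In the next two theorems $\eps$ may depend on $n$ unless we say otherwise. Implicit constants depend only on $\cF$ and $c$.

\begin{theorem}\label{thm:main}
Fix $\cF$ and $c\in(0,1)$. For every $\eps\in(0,1/2]$:
\begin{enumerate}[label=(\arabic*)]
\item $\Gap{\cF}{c}{\thF(c)-\eps}$ has a randomized algorithm with $O(1/\eps)$ passes and $2^{O(1/\eps)}\log n$ space;
\item if $\thF(c)+\eps<c$, then every $p$-pass, space-$S$ algorithm for $\Gap{\cF}{c}{\thF(c)+\eps}$ satisfies $pS\ge\eps^{O(1)}\sqrt n$.
\end{enumerate}
\end{theorem}

For constant $\eps$, item (2) is the bound of~\cite{FMW26}. What is new there is the polynomial dependence on $\eps$, which comes from a much shorter proof. A polynomial loss is unavoidable: for Max-Cut the threshold is $1/2$, and no instance has value below $1/2+1/(2n)$.

Our second theorem shows that neither bound in item (1) can be improved.

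\begin{theorem}\label{thm:optimal}
There are explicit families $\cF^\star$ and $\cF_{\mathrm{cut}}$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item We have $\vartheta_{\cF^\star}(c)=c/16$. For each $c\in(0,1)$ there is $\delta>0$ such that, for all $\eps\in[0,\delta]$ and $n\ge1/\delta$, every $p$-pass, space-$S$ algorithm for $\Gap{\cF^\star}{c}{c/16-\eps}$ satisfies
\[
pS\ge\delta\cdot\min\{2^{\delta/\eps}\log n,\ n^\delta\}.
\]
\item We have $\vartheta_{\cF_{\mathrm{cut}}}(c)=c$. For each $c\in(1/2,1)$ and each small enough constant $\eps>0$, every $p$-pass algorithm for $\Gap{\cF_{\mathrm{cut}}}{c}{c-\eps}$ needs $n^{1-O(\eps p)}$ space. Thus space $n^{o(1)}$ requires $\Omega(1/\eps)$ passes.
\end{enumerate}
\end{theorem}

Item (1) is the main lower bound of this paper; for $\eps=0$ its right-hand side is $\delta n^\delta$. Item (2) is a short reduction from a theorem of Assadi and N~\cite{AN21}. Such bounds cannot hold for every family, since Max-Cut is trivial below its threshold.

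\subsubsection{Discussion: The Critical Window}

By Theorem~\ref{thm:main}, every CSP can be solved with $pS=n^{o(1)}$ at distance $\omega(1/\log n)$ below its curve. It requires $pS\ge n^{1/2-o(1)}$ at distance $n^{-o(1)}$ above the curve. The family $\cF^\star$ shows that $1/\log n$ is the correct scale. At distance $\eps$ below its curve,
\[
pS=n^{o(1)}\text{ is possible}\iff\eps=\omega(1/\log n),
\]
and $pS=\poly(\log n)$ is possible if and only if $\eps=\Omega(1/\log\log n)$. In particular, polynomial hardness can set in strictly below the curve.

\subsubsection{Discussion: Derandomization}

It is asked in~\cite[Section 1.4]{FMW25b} whether the algorithm can be made deterministic. It cannot. Let $\rho(\cF)$ be the infimum of $\val_\cI$ over instances that use only nonzero predicates. Put $\thF^{\det}(c)=c\cdot\rho(\cF)$ if $\cF$ contains the zero predicate, and $\thF^{\det}(c)=\min\{c,\rho(\cF)\}$ otherwise.

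\begin{theorem}\label{thm:det}
Fix $\cF$ and $0<s<c<1$. If $s<\thF^{\det}(c)$, then $\Gap{\cF}{c}{s}$ has a deterministic one-pass algorithm with $O(\log n)$ space. If $s>\thF^{\det}(c)$, then every deterministic $p$-pass algorithm for it needs $\Omega(n/p)$ space.
\end{theorem}

For Max-DICUT and $c>1/2$, the deterministic threshold is $1/4$, while the randomized one is $(3c-1)/2$~\cite[Theorem 1.5]{FMW25b}.

\subsection{Techniques}

\subsubsection{Solving the Linear Program}

We replace the consistency constraints by a quadratic penalty and run accelerated proximal gradient descent~\cite{BT09}. In the norm that weights each variable by its degree, $O(1/\eps)$ iterations suffice whatever the degrees are, so no degree reduction is needed. One iteration updates a variable by averaging a Lipschitz function over its occurrences. The final iterate is thus a nested expectation of depth $O(1/\eps)$.

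Estimating each level to high accuracy would cost a factor $\poly(1/\eps)$ per level. We reduce this to a constant by applying multilevel Monte Carlo~\cite{Gil08} recursively, in the spirit of~\cite{EHJK21}.

\subsubsection{Hardness Above the Curve}

We use the communication game of~\cite{KK19,FMW25b} and the decomposition into global rectangles of~\cite{GPW17,FMW25a,FMW25b}. The proofs in~\cite{FMW25b,FMW26} show that a global rectangle has nearly equal mass under the two input distributions. As in the corruption method, only a lower bound on its YES mass is needed.

That mass is the expectation of a product of nonnegative functions, one for each player, and a lower bound on such a product follows from a separate $L^1$ estimate for each factor. The errors of different players then add up. Each estimate needs only Cauchy--Schwarz and ordinary hypercontractivity. (A footnote in~\cite[Section 8]{FMW25b} already mentions that their level-$d$ inequality has a shorter proof.)

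\subsubsection{Hardness Below the Curve}

We build a network with $L=\Theta(1/\eps)$ layers of constraints $a_1+a_2=a_3+a_4$. Each constraint hides a random switch. Because sums are conserved, a sign mismatch between the two ends lowers the value by $\Omega(1/L)$. However, correlations decay geometrically along every path, as in broadcasting on trees~\cite{EKPS00}, so detecting the mismatch takes $2^{\Omega(L)}$ queries. Query bounds exponential in $1/\eps$ were previously known for local computation of matchings, by a different construction~\cite{BRR23}.

We pass to communication with the inner product lifting theorem of~\cite{CFKMP21}. The gadget must not dilute the gap, so we realize an inner product as a commutator of two permutations, in the style of~\cite{Bar89}. This costs only a constant factor.

It remains to place the NO instances \emph{below the integrality gap curve} of a single CSP. We pair each constraint with a weaker one that survives threshold rounding, as is done for promise CSPs~\cite{BG19}. We then design $\cF^\star$ so that its linear program measures the strict constraints while its integral optimum measures the weak ones.

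\subsection{Open Problems}

\begin{enumerate}
\item \textbf{Inside the window:} the exponent $\delta$ in Theorem~\ref{thm:optimal}(1) is small. Does some CSP need $pS\ge n^{0.99}$ at distance $\Theta(1/\log n)$ below its curve?
\item \textbf{Individual families:} our bounds are tight for the worst family. Which families admit $\poly(1/\eps,\log n)$ passes and space? We do not know the answer even for $\cF_{\mathrm{cut}}$.
\end{enumerate}

\section{Preliminaries}

\subsection{General Notations}

We write $q=|\Sigma|$, and $\Delta\subseteq\R^\Sigma$ denotes the set of distributions on $\Sigma$. We assume $k\ge2$, adding a dummy argument if necessary, and $p,S\ge1$. Logarithms are in base $2$. We use the inequalities of Chernoff, Hoeffding and Azuma freely.

The model is that of~\cite[Section 2.2]{FMW25b}. Our algorithm uses fresh random bits and pays for all that it stores; its transition and output functions are unrestricted. Our randomized lower bounds hold for arbitrary distributions over deterministic algorithms.

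\subsection{The Basic Linear Program}

For $\nu_1,\dots,\nu_k\in\Delta$, let $f(\nu_1,\dots,\nu_k)$ be the expectation of $f$ under the product distribution. Let $g_f(\nu_1,\dots,\nu_k)$ be the maximum expectation of $f$ over all distributions with these marginals. Then
\[
\lp_\cI=\max_{x:[n]\to\Delta}\ \E_{i\in[m]}\ g_{f_i}\big(x(v_{i,1}),\dots,x(v_{i,k})\big).
\]
The function $g_f$ is concave. Coupling one coordinate at a time gives
\begin{equation}\label{eq:lip}
|g_f(\nu)-g_f(\nu')|\le\sum_{j=1}^k\|\nu_j-\nu'_j\|_1 .
\end{equation}
The function $\thF^*:[0,1]\to[0,1]$ is nondecreasing and convex~\cite[Lemma 3.5]{FMW25b}. Consequently,
\begin{equation}\label{eq:curve}
\thF^*(b)-\thF^*(a)\le\frac{b-a}{1-b}\qquad\text{for }0\le a\le b<1.
\end{equation}

\subsection{Accelerated Gradient Descent}

Let $\psi$ be a closed proper convex function on a Euclidean space, and let $\lambda>0$. The map $\mathrm{prox}(a)=\arg\min_u\{\psi(u)+\frac\lambda2\|u-a\|^2\}$ is well defined and $1$-Lipschitz~\cite[Chapter 6]{Bec17}.

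\begin{proposition}[{\cite{BT09}; \cite[Theorem 10.34]{Bec17}}]\label{prop:fista}
There are universal constants $\beta_1,\beta_2,\ldots\in[0,1]$ such that the following holds. Let $h$ be convex with $\lambda$-Lipschitz gradient, and let $u^*$ minimize $h+\psi$. Starting from $u_{-1}=u_0$, define
\[
w_t=(1+\beta_t)u_{t-1}-\beta_tu_{t-2},\qquad u_t=\mathrm{prox}\big(w_t-\lambda^{-1}\nabla h(w_t)\big).
\]
Then $(h+\psi)(u_T)-(h+\psi)(u^*)\le2\lambda\|u_0-u^*\|^2/(T+1)^2$ for all $T\ge1$.
\end{proposition}

\subsection{Hypercontractivity}

Norms of functions are taken under the uniform measure. A \emph{density} is a nonnegative function with mean $1$. The characters of $\Z_N^V$ are $\chi_b(x)=\exp(2\pi\mathrm{i}\langle b,x\rangle/N)$. For a finite abelian group $G$ and a function $F$ on $G^m$, let $F^{\le r}$ be the part of its Fourier expansion on characters that are nontrivial in at most $r$ of the $m$ coordinates.

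\begin{proposition}\label{prop:level}
If $F$ is a density on $G^m$, $r\ge0$ and $a>2$, then $\|F^{\le r}\|_2^2\le(a|G|)^r\,\|F\|_\infty^{2/a}$.
\end{proposition}

\begin{proof}
Hypercontractivity~\cite[Theorem 10.21]{OD14} gives $\|F^{\le r}\|_a\le(a|G|)^{r/2}\|F^{\le r}\|_2$. H\"older's inequality gives $\|F^{\le r}\|_2^2\le\|F^{\le r}\|_a\|F\|_{a/(a-1)}$. Finally, $\|F\|_{a/(a-1)}\le\|F\|_\infty^{1/a}$ because $\|F\|_1=1$.
\end{proof}

\subsection{Two Known Lower Bounds}

The first is the lifting theorem of~\cite{CFKMP21}, specialized to the inner product on $\mathbb F_2^b$, whose discrepancy is at most $2^{-b/2}$.

\begin{theorem}[{\cite[Theorem 1.2]{CFKMP21}}]\label{thm:lifting}
There is a constant $C$ such that the following holds. Let $\Psi$ be a partial Boolean function on $\{\pm1\}^K$ that needs $Q$ randomized queries for error $0.4$, and let $b\ge C\log(2K)$. Suppose Alice holds $a_1,\dots,a_K\in\mathbb F_2^b$ and Bob holds $a'_1,\dots,a'_K\in\mathbb F_2^b$. Then computing $\Psi\big(((-1)^{\langle a_h,a'_h\rangle})_{h\in[K]}\big)$ with public coins and error $1/3$ takes $\Omega((Q-O(1))\,b)$ bits of communication.
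\end{theorem}

The second concerns \emph{noisy gap cycle counting} with parameter $\ell$. The input is a graph on $n$ vertices. Of these, $\kappa n$ lie on disjoint cycles, where $\kappa>0$ is an absolute constant. The others lie on disjoint paths with $\ell$ vertices each. The task is to decide whether all cycles have length $\ell$ or all have length $2\ell$.

\begin{theorem}[{\cite[Result 1]{AN21}}]\label{thm:AN}
For constant $\ell$, every randomized $p$-pass algorithm for noisy gap cycle counting needs $n^{1-O(p/\ell)}$ space.
\end{theorem}

\section{The Multi-Pass Algorithm}\label{sec:alg}

In this section we estimate the LP value of the input itself.

\begin{theorem}\label{thm:alg}
For every $\eps\in(0,1)$ there is an algorithm with $O(k\sqrt q/\eps)$ passes and $k^{O(k\sqrt q/\eps)}\log n$ space whose output is within $\eps$ of $\lp_\cI$ with probability at least $2/3$.
\end{theorem}

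\begin{proof}[Proof of Theorem~\ref{thm:main}(1) assuming Theorem~\ref{thm:alg}]
We may assume $\eps\le\thF(c)$, since otherwise there is nothing to reject. Put $\gamma=(1-c)\eps/2$. A YES instance has $\lp_\cI\ge c$. If $\lp_\cI\ge c-\gamma$, then \eqref{eq:curve} gives $\val_\cI\ge\thF^*(c)-\eps/2$. Hence a NO instance has $\lp_\cI<c-\gamma$, and it suffices to estimate $\lp_\cI$ within $\gamma/2$.
\end{proof}

Throughout the section, put
\[
\eta=\eps/3,\qquad\Lambda=\sqrt{kq},\qquad\lambda=\Lambda^2/\eta,\qquad T=\lceil2k\sqrt q/\eta\rceil .
\]
By \eqref{eq:lip}, each $g_f$ is $\Lambda$-Lipschitz on $\Delta^k$ in the Euclidean norm.

\subsection{A Local Recursion}

An \emph{occurrence} of a variable $v$ is a pair $(i,j)$ with $v_{i,j}=v$. We ignore variables that do not occur. For $a\in(\R^\Sigma)^k$ let
\[
\pi_f(a)=\arg\max_{u\in\Delta^k}\Big\{g_f(u)-\frac\lambda2\|u-a\|^2\Big\}.
\]
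This is a proximal map, so it is $1$-Lipschitz. Let $x_{-1}(v)=x_0(v)$ be the uniform distribution on $\Sigma$. For $t\ge1$, define
\begin{align}
y_t(i,j)&=\Big[\pi_{f_i}\Big(\big((1+\beta_t)x_{t-1}(v_{i,h})-\beta_tx_{t-2}(v_{i,h})\big)_{h\in[k]}\Big)\Big]_j,\label{eq:y}\\
x_t(v)&=\text{the average of }y_t(i,j)\text{ over the occurrences }(i,j)\text{ of }v.\label{eq:x}
\end{align}

\begin{lemma}\label{lem:converge}
We have $\lp_\cI-\eta\le\E_i\,g_{f_i}(x_T(v_{i,1}),\dots,x_T(v_{i,k}))\le\lp_\cI$.
\end{lemma}

\begin{proof}
The upper bound holds because $x_T(v)\in\Delta$. For the lower bound, consider arrays $u=(u(i,j))_{i\in[m],j\in[k]}$ of vectors in $\R^\Sigma$, with $\|u\|^2=\E_i\sum_j\|u(i,j)\|^2$. Let $P$ replace each entry by the average over all occurrences of the same variable. Then $P$ is an orthogonal projection, and it maps the set $\mathcal K=(\Delta^k)^m$ into itself.

The function $G(u)=\E_i\,g_{f_i}(u(i,\cdot))$ is concave and $\Lambda$-Lipschitz on $\mathcal K$. Put
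\[
h(u)=\frac\lambda2\|u-Pu\|^2,\qquad\Phi=G-h .
\]
An optimal LP solution is fixed by $P$, so $\max_{\mathcal K}\Phi\ge\lp_\cI$. For every $u\in\mathcal K$,
\[
G(Pu)\ge\Phi(u)+\frac\lambda2\|u-Pu\|^2-\Lambda\|u-Pu\|\ge\Phi(u)-\frac{\Lambda^2}{2\lambda}=\Phi(u)-\frac\eta2 .
\]

Apply Proposition~\ref{prop:fista} with $\psi=-G$ on $\mathcal K$ and $\psi=\infty$ elsewhere, starting at the array of uniform distributions. Here $w-\lambda^{-1}\nabla h(w)=Pw$, and $\mathrm{prox}$ acts on the $i$th constraint as $\pi_{f_i}$. Thus $u_t=y_t$, and the entries of $Pu_t$ are given by $x_t$. Since $\|u_0-u^*\|^2\le k$,
\[
\Phi(u_T)\ge\lp_\cI-\frac{2\lambda k}{(T+1)^2}\ge\lp_\cI-\frac\eta2 .
\]
Hence $G(Pu_T)\ge\lp_\cI-\eta$.
\end{proof}

\subsection{Evaluating the Recursion by Sampling}

We define a randomized estimator $X_{t,\ell}(v)$ of $x_t(v)$ for each accuracy level $\ell\ge0$. Every call uses fresh randomness.
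\begin{itemize}
\item For $t\le0$, the estimator $X_{t,\ell}(v)$ returns the uniform distribution.
\item For $t\ge1$ and $r\ge0$, let $Y_{t,r}(i,j)$ be the right-hand side of \eqref{eq:y}, with $x_{t-1}$ and $x_{t-2}$ replaced by calls to $X_{t-1,r}$ and $X_{t-2,r}$. Put $Y_{t,-1}=0$.
\item For $t\ge1$, draw independent uniform occurrences $o_{r,a}$ of $v$ and return
\[
X_{t,\ell}(v)=\sum_{r=0}^{\ell}\frac1{16^{\ell-r}}\sum_{a=1}^{16^{\ell-r}}\big(Y_{t,r}(o_{r,a})-Y_{t,r-1}(o_{r,a})\big).
\]
\end{itemize}
For a random vector $Z$, write $\|Z\|_{L^2}=(\E\|Z\|^2)^{1/2}$.

\begin{lemma}\label{lem:mlmc}
Let $A=21\sqrt k$. For all $t,\ell\ge0$ and all $v$, we have $\|X_{t,\ell}(v)-x_t(v)\|_{L^2}\le A^t2^{-\ell}$. The call $X_{t,\ell}(v)$ samples at most $(10k)^t32^\ell$ occurrences in total.
\end{lemma}

\begin{proof}
For $t\le0$ the error and the cost are zero. Let $t\ge1$, argue by induction, and put $B=3\sqrt kA^{t-1}$. Each of the $k$ arguments of $\pi_{f_i}$ in $Y_{t,r}$ has error at most $3A^{t-1}2^{-r}$. Therefore
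\[
\|Y_{t,r}(o)-y_t(o)\|_{L^2}\le B2^{-r}
\]
for each occurrence $o$. This also holds for $r=-1$, because $\|y_t(o)\|\le1$.

The expectation of $X_{t,\ell}(v)$ telescopes to $\E\,Y_{t,\ell}(o)$ for a uniform occurrence $o$. By \eqref{eq:x}, the bias is at most $B2^{-\ell}$. A summand at level $r$ has $L^2$ norm at most $3B2^{-r}$, and the summands are independent. Hence
\[
\|X_{t,\ell}(v)-\E X_{t,\ell}(v)\|_{L^2}\le\sum_{r=0}^\ell4^{-(\ell-r)}\cdot3B2^{-r}\le6B2^{-\ell}.
\]
The total error is at most $7B2^{-\ell}=A^t2^{-\ell}$.

A summand at level $r$ uses one sample and at most $4k$ recursive calls. The number of samples is therefore at most $\sum_{r\le\ell}16^{\ell-r}\cdot5k(10k)^{t-1}32^r\le(10k)^t32^\ell$.
\end{proof}

\subsection{Implementation in Multi-Pass Streaming}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Choose $\ell=O(T\log k)$ so that $\Lambda\sqrt kA^T2^{-\ell}\le\eta$. One trial picks a uniform $i\in[m]$, computes $(X_{T,\ell}(v_{i,j}))_{j\in[k]}$, projects it onto $\Delta^k$, and evaluates $g_{f_i}$. The algorithm averages $\lceil\eta^{-2}\rceil$ independent trials.

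Projection is $1$-Lipschitz, so by Lemmas~\ref{lem:converge} and~\ref{lem:mlmc} the mean of a trial is within $2\eta$ of $\lp_\cI$. Trials take values in $[0,1]$. By Chebyshev's inequality, the output is within $3\eta=\eps$ of $\lp_\cI$ with probability at least $3/4$.

The samples form a forest with at most $T+1$ levels and $k^{O(T)}$ nodes, whose shape does not depend on the input. Each root is a uniform constraint. Every other node is a uniform occurrence of a specified variable of its parent. We fill in one level per pass, running an independent reservoir sampler for each node. A sampler stores one constraint and one counter, which take $O(\log n)$ bits. Drawing each of its coins with $O(\log n+T\log k)$ bits of precision changes the law of the forest by at most $1/12$ in total variation. The output is a function of the stored forest.
\end{proof}

\begin{remark}
The algorithm only asks for uniform constraints and for uniform occurrences of given variables. It is therefore also a $2^{O(1/\eps)}$-query algorithm for the LP value, with no dependence on the degrees. The bound in~\cite[Theorem 3.1]{Yos11} is doubly exponential.
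\end{remark}

\section{The Lower Bound Above the Threshold}\label{sec:above}

In this section we prove Theorem~\ref{thm:main}(2). We state a communication lower bound with explicit parameters, deduce the theorem from it, and then prove the bound.

\subsection{The Communication Game}

The game is a minor variant of the one in~\cite[Section 5]{FMW25b}. Fix $N\ge2$ and a finite set $\cV$. The vertex set is $V=\cV\times[n]$, and the sets $\{\mathsf v\}\times[n]$ are called \emph{clouds}. In this section $n$ is the size of a cloud. Put
\[
\alpha=(16000\,k^4N^{k+1})^{-1},\qquad m=\lfloor\alpha n\rfloor .
\]

There are $T$ players. Player $t$ is assigned a tuple $\sfe_t\in\cV^k$, possibly with repeated entries, and a distribution $\mu_t$ on $\Z_N^k$ whose $k$ marginals are uniform. An \emph{edge} for this player is a tuple of $k$ distinct vertices whose $j$th entry lies in the cloud of $\sfe_{t,j}$. The player's input is a sequence of $m$ vertex-disjoint edges $e_1,\dots,e_m$ with labels $y_1,\dots,y_m\in\Z_N^k$.
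\begin{itemize}
\item Under $\Dno$, the inputs are uniform and independent.
\item Under $\Dyes$, the edges are chosen in the same way, and one uniform $x\in\Z_N^V$ is drawn. An edge $e$ of player $t$ gets the label $x_{|e}-u$, with a fresh $u\sim\mu_t$.
\end{itemize}
The players communicate on a blackboard. The \emph{advantage} of a protocol is the absolute difference of its acceptance probabilities under $\Dyes$ and $\Dno$.

\begin{theorem}\label{thm:game}
Every protocol that communicates at most $\sqrt n/(10^4kT)$ bits has advantage less than $0.1$.
\end{theorem}

\subsection{Streaming Lower Bound}

We follow the reduction of~\cite[Section 5.5]{FMW25b}. To keep its parameters polynomial in $1/\eps$, we first merge variables with similar LP marginals, as Raghavendra and Steurer do for semidefinite programs~\cite{RS09}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) assuming Theorem~\ref{thm:game}]
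Put $\eta=(1-c)\eps/40$. Since $\thF(c)<c$, we have $\thF(c)=\thF^*(c)$. By \eqref{eq:curve}, there is an instance $\cI$ with $\lp_\cI\ge c+5\eta$ and $\val_\cI\le\thF(c)+\eps/2$.

\paragraph{Step 1: a small gap instance.}
Let $N=\lceil kq/\eta\rceil$. Let $\cV\subseteq\Delta$ consist of the distributions whose probabilities are multiples of $1/N$, so that $|\cV|\le(N+1)^q$. Round each marginal of an optimal LP solution to a point of $\cV$ at $\ell_1$ distance at most $q/N$. Each constraint now has a \emph{type} $(f,\sfe)\in\cF\times\cV^k$.

By \eqref{eq:lip}, the average of $g_f(\sfe)$ over the constraints is at least $c+4\eta$. For any $\nu:\cV\to\Delta$, the average of $f(\nu(\sfe_1),\dots,\nu(\sfe_k))$ is at most $\val_\cI$, because it is the expected value of a random assignment to $\cI$.

For any $T\ge|\cF||\cV|^k/\eta$, we can choose types $(f_t,\sfe_t)_{t\in[T]}$ whose empirical distribution is within total variation $\eta$ of the type distribution of $\cI$. Then
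\begin{equation}\label{eq:types}
\E_t\,g_{f_t}(\sfe_t)\ge c+3\eta,\qquad\E_t\,f_t(\nu(\sfe_{t,1}),\dots,\nu(\sfe_{t,k}))\le\val_\cI+\eta\quad\text{for all }\nu .
\end{equation}
Take the least such $T$ that is also at least $10|\cV|qN^{2k}/(\alpha\eta^2)$. Thus $N,|\cV|,T\le\eps^{-O(1)}$.

\paragraph{Step 2: the reduction.}
For $\mathsf v\in\cV$, fix a map $\phi_{\mathsf v}:\Z_N\to\Sigma$ that sends the uniform distribution to $\mathsf v$. To sample from $\mu_t$, draw $\sigma\in\Sigma^k$ from a distribution attaining $g_{f_t}(\sfe_t)$, and replace each $\sigma_j$ by a uniform preimage under $\phi_{\sfe_{t,j}}$. The marginals of $\mu_t$ are uniform.

Player $t$ creates the constraint $(e,f_t)$ for each of its edges $e$ with label $0$. The stream lists the players in order. Put $M=TmN^{-k}$, and assume for now that $mN^{-k}\ge200/\eta^2$.

\paragraph{Step 3: completeness.}
Under $\Dyes$, give each vertex $v$ in the cloud of $\mathsf v$ the value $\phi_{\mathsf v}(x_v)$. An edge of player $t$ yields a constraint with probability $N^{-k}$, and a satisfied constraint with probability $N^{-k}g_{f_t}(\sfe_t)$. Different edges of one player behave independently, because they are disjoint.

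So the number of constraints and the number of satisfied constraints both have standard deviation at most $T\sqrt{mN^{-k}}$. With probability at least $0.99$, both are within $\eta M$ of their means. The value is then at least $(c+2\eta)/(1+\eta)\ge c$.

\paragraph{Step 4: soundness.}
Fix an assignment $\tau:V\to\Sigma$, and let $\nu(\mathsf v)$ be its empirical distribution on the cloud of $\mathsf v$. Under $\Dno$, reveal the labeled edges one at a time. Given the past, the next edge is within total variation $k^2\alpha\le\eta$ of $k$ independent uniform vertices from its clouds.

By \eqref{eq:types}, the conditional probabilities of creating a satisfied constraint sum to at most $(\val_\cI+2\eta)M$. By Azuma's inequality, $\tau$ satisfies more than $(\val_\cI+3\eta)M$ constraints with probability at most $\exp(-2\eta^2TmN^{-2k})$. The choice of $T$ allows a union bound over all $q^{|\cV|n}$ assignments. There are at least $(1-\eta)M$ constraints with probability $0.99$. So with probability at least $0.98$, the value is at most
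\[
\frac{\val_\cI+3\eta}{1-\eta}\le\val_\cI+5\eta\le\thF(c)+\eps .
\]

\paragraph{Step 5: conclusion.}
By passing memory states, a streaming algorithm gives a protocol with $pST$ bits and advantage greater than $0.1$. Hence $pS\ge\sqrt n/(10^4kT^2)$. For instances on $n'$ variables, take $n=\lfloor n'/|\cV|\rfloor$. This gives $pS\ge\eps^{O(1)}\sqrt{n'}$. The assumption in Step 2 fails only if $n'\le\eps^{-O(1)}$, and then the claim follows from $pS\ge1$.
\end{proof}

\subsection{Two Main Lemmas}

A \emph{restriction} $z$ for a player fixes the edges and labels at some $|z|$ of the $m$ positions. We call these edges \emph{exposed} and the others \emph{free}. Let $\Omega_z$ be the set of that player's inputs that are consistent with $z$.

\begin{definition}[\cite{FMW25a,FMW25b}]
A nonempty set $A\subseteq\Omega_z$ is \emph{$z$-global} if every restriction $z'$ extending $z$ satisfies
\[
\frac{|A\cap\Omega_{z'}|}{|\Omega_{z'}|}\le2^{|z'|-|z|}\frac{|A|}{|\Omega_z|}.
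\]
The \emph{potential} of $(z,A)$ is $|z|+\log(|\Omega_z|/|A|)$.
\end{definition}

Suppose $A$ is $z$-global, and prescribe $d$ of the vertex entries within $r$ given free positions. For a uniform element of $A$,
\begin{equation}\label{eq:spread}
\Pr[\text{all $d$ entries are as prescribed}]\le2^r(2/n)^d .
\end{equation}
Indeed, in $\Omega_z$ each entry is uniform among at least $n-km\ge n/2$ vertices given the previous entries, and globalness costs a factor $2^r$. In particular, for distinct vertices $u,v$,
\begin{equation}\label{eq:pair}
\Pr[\text{some free edge contains both $u$ and $v$}]\le8mk^2/n^2\le1/n .
\end{equation}

A rectangle $R=A_1\times\dots\times A_T$ with restrictions $z_1,\dots,z_T$ is \emph{$w$-good} if:
\begin{enumerate}[label=(\roman*)]
\item each $A_t$ is $z_t$-global, and the potentials sum to at most $w$;
\item the exposed edges of all players can be ordered so that each meets the union of the earlier ones in at most one vertex.
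\end{enumerate}

The first lemma is the decomposition lemma of~\cite[Appendix A]{FMW25b}. We include its proof because we need the dependence on $T$.

\begin{lemma}[Decomposition]\label{lem:decomp}
Consider a deterministic protocol with $C\ge1$ bits, and let $w=100C$. There are disjoint $w$-good rectangles, on each of which the output is constant, with total $\Dno$-mass at least $0.97-T(kw)^2/n$.
\end{lemma}

The second lemma concerns a single player.

\begin{lemma}[One-sided estimate]\label{lem:onesided}
Let $w\ge1$ be an integer with $kw\le\sqrt n$, and let $J\subseteq V$ have size at most $kw$. Let $A$ be a $z$-global set of inputs of player $t$ with $|A|\ge2^{-w}|\Omega_z|$. Define
\[
h(x)=\E_{(e_i,y_i)_i\in A}\ \prod_{i\ \mathrm{free}}N^k\mu_t(x_{|e_i}-y_i).
\]
Then, for every value of $x_J$,
\[
\E_{x_{V\setminus J}}\max\{0,1-h(x)\}\le\frac{(kw)^2}{n}+\frac{2w}{\sqrt n}.
\]
\end{lemma}

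\begin{proof}[Proof of Theorem~\ref{thm:game} assuming the lemmas]
We may assume that the protocol is deterministic and uses $C\ge1$ bits. Put $w=100C\le\sqrt n/(100kT)$, and let $\zeta$ be the bound in Lemma~\ref{lem:onesided}. Consider a $w$-good rectangle $R$, and let $J$ be the set of vertices of its exposed edges. By the definition of the two distributions,
\[
\frac{\Dyes(R)}{\Dno(R)}=\E_x\Big[g(x_J)\prod_{t=1}^Th_t(x)\Big].
\]
Here $h_t$ is the function of Lemma~\ref{lem:onesided} for $A_t$, and $g$ is the product of $N^k\mu_t(x_{|e}-y)$ over all players $t$ and their exposed labeled edges $(e,y)$.

We have $\E g=1$. To see this, take the last edge in the ordering (ii), and average over its vertices that lie in no earlier edge. At most one of its vertices stays fixed and $\mu_t$ has uniform marginals, so its factor averages to $1$. Now repeat.

For nonnegative numbers, $\prod_th_t\ge1-\sum_t\max\{0,1-h_t\}$. Conditioning on $x_J$ and using $g\ge0$, we obtain
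\[
\Dyes(R)\ge(1-T\zeta)\,\Dno(R).
\]
Sum this over the rectangles of Lemma~\ref{lem:decomp} with a given output. For either output, its probability under $\Dno$ exceeds its probability under $\Dyes$ by at most $0.03+T(kw)^2/n+T\zeta<0.1$.
\end{proof}

\subsection{Proof of the Decomposition Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Any $A\subseteq\Omega_z$ can be partitioned into global sets as follows~\cite{GPW17}. While the remaining set $A'$ is nonempty, choose a maximal $z'$ extending $z$ such that
\[
\frac{|A'\cap\Omega_{z'}|}{|\Omega_{z'}|}\ge2^{|z'|-|z|}\frac{|A'|}{|\Omega_z|}.
\]
The choice $z'=z$ satisfies the inequality, so such a $z'$ exists. Remove the piece $A'\cap\Omega_{z'}$, which is $z'$-global by maximality. Its potential exceeds that of $(z,A)$ by at most $\log(|A|/|A'|)$. Averaged over a uniform element of $A$, this excess is at most $\int_0^1\log(1/u)\,du<2$.

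Run the protocol under $\Dno$. After each bit, partition the speaker's current set in this way and pass to the piece containing its input. At every step the input is uniform on a product of global sets. A bit raises the expected total potential by at most $1$, and the partition raises it by at most $2$. By Markov's inequality, the final potential exceeds $w$ with probability at most $0.03$.

Let $J_s$ be the set of vertices exposed after step $s$. Say that step $s$ \emph{fails} if $|J_s|\le kw$ and some edge that is free after step $s$ contains a pair from $\binom{J_s}2\setminus\binom{J_{s-1}}2$. By \eqref{eq:pair}, the probability that some step fails is at most
\[
\frac Tn\ \E\sum_s\one\{|J_s|\le kw\}\left(\binom{|J_s|}2-\binom{|J_{s-1}|}2\right)\le\frac{T(kw)^2}n .
\]

Suppose that the final potential is at most $w$ and no step fails. Then $|J_s|\le kw$ for all $s$, so every edge exposed at step $s+1$ meets $J_s$ in at most one vertex. Edges exposed in the same step belong to one player and are disjoint. Ordering the edges by time of exposure gives (ii).
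\end{proof}

\subsection{Proof of the One-Sided Estimate}

\begin{proof}[Proof of Lemma~\ref{lem:onesided}]
For a uniform element of $A$, let $M$ be its sequence of free edges. Let $F_M$ be the conditional density of their labels on $(\Z_N^k)^{m-|z|}$. This density is constant on its support, so
\begin{equation}\label{eq:sup}
\E_M\|F_M\|_\infty\le|\Omega_z|/|A|\le2^w .
\end{equation}
Call $M$ \emph{clean} if none of its edges contains two vertices of $J$. Define $h^\circ$ in the same way as $h$, with an extra factor $\one\{M\text{ clean}\}$ inside the expectation. Then $h\ge h^\circ$.

\paragraph{The Fourier coefficients.}
Write $N^k\mu_t=\sum_\beta\gamma(\beta)\chi_\beta$. We have $\gamma(0)=1$ and $|\gamma(\beta)|\le1$. Since the marginals of $\mu_t$ are uniform, $\gamma(\beta)=0$ whenever $\beta$ has exactly one nonzero entry.

Say that $b\in\Z_N^V$ \emph{fits} $M$ if $M$ is clean, its edges cover $\supp(b)$, and none of them meets $\supp(b)$ in exactly one vertex. Expanding the product gives
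\[
\widehat{h^\circ}(b)=\E_M\Big[\one\{b\text{ fits }M\}\ \widehat{F_M}(b_{|M})\prod_{e\in M}\gamma(b_{|e})\Big].
\]
In particular, $\widehat{h^\circ}(0)=\Pr[M\text{ clean}]\ge1-(kw)^2/n$ by \eqref{eq:pair}. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
|\widehat{h^\circ}(b)|^2\le\Pr[b\text{ fits }M]\cdot\E_M\Big[\one\{b\text{ fits }M\}\,|\widehat{F_M}(b_{|M})|^2\Big].
\end{equation}

Suppose that $b$ fits some $M$ and $|\supp(b)|=d\ge1$. Then $2\le d\le km$, and $\supp(b)$ meets at most $d/2$ edges of $M$. As $M$ is clean, $|\supp(b)\cap J|\le d/2$.

\paragraph{Three estimates.}
We use the bound $\sum_{r\le\rho}\binom Lr\le(eL/\rho)^\rho$, valid for real $0<\rho\le L$.

First, choose the $r\le d/2$ positions that meet $\supp(b)$, place its $d$ vertices in them, and apply \eqref{eq:spread}. This gives
\begin{equation}\label{eq:e1}
\Pr[b\text{ fits }M]\le\sum_{r\le d/2}\binom{km}r(kr)^d\,2^r\Big(\frac2n\Big)^d\le\Big(\frac{11k^3\alpha d}n\Big)^{d/2}.
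\end{equation}

Second, the map $b\mapsto b_{|M}$ is injective on the vectors that fit $M$. Apply Proposition~\ref{prop:level} with $G=\Z_N^k$ and $a=2(w+d)/d$, followed by Jensen's inequality and \eqref{eq:sup}. Since $2w/a\le d$,
\begin{equation}\label{eq:e2}
\sum_{|\supp(b)|=d}\E_M\Big[\one\{b\text{ fits }M\}|\widehat{F_M}(b_{|M})|^2\Big]\le\E_M\|F_M^{\le d/2}\|_2^2\le\Big(\frac{8N^k(w+d)}d\Big)^{d/2}.
\end{equation}

Third, the number of vectors in $\Z_N^J$ with support of size at most $d/2$ is at most
\begin{equation}\label{eq:e3}
\Big(\frac{2eNk(w+d)}d\Big)^{d/2}.
\end{equation}

\paragraph{Fixing $x_J$.}
Let $h_d$ be the part of $h^\circ$ on characters with $|\supp(b)|=d$, viewed as a function of $x_{V\setminus J}$. Each Fourier coefficient of $h_d$ is a sum of terms $\widehat{h^\circ}(b)$ times phases. The number of nonzero terms is at most \eqref{eq:e3}, and each $b$ contributes to just one coefficient. By Cauchy--Schwarz, Parseval's identity and \eqref{eq:cs}, the quantity $\|h_d\|_2^2$ is at most the product of the bounds \eqref{eq:e1}, \eqref{eq:e2} and \eqref{eq:e3}. Thus
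\[
\|h_d\|_2^2\le\Big(\frac{500k^4N^{k+1}\alpha\,(w+d)^2}{dn}\Big)^{d/2}\le\rho_d^{d/2},\qquad\text{where }\rho_d=\frac{w^2+2d}{32n}.
\]
Since $w^2\le n$ and $2d\le n$, we have $\rho_d\le1/16$. Since $w\ge1$, we also have $\rho_d\le dw^2/(9n)$. Therefore
\[
\sum_{d\ge2}\|h_d\|_2\le\sum_{d=2}^{km}\rho_d^{1/2}\rho_d^{(d-2)/4}\le\frac w{3\sqrt n}\sum_{d\ge2}d\,2^{-(d-2)}=\frac{2w}{\sqrt n}.
\]
The lemma follows from $\max\{0,1-h\}\le|1-h^\circ|\le1-\widehat{h^\circ}(0)+\sum_{d\ge2}|h_d|$.
\end{proof}

\section{The Lower Bound Below the Threshold}\label{sec:below}

In this section we prove Theorem~\ref{thm:optimal}(1). Sections~\ref{sec:systems}--\ref{sec:reduction} reduce it to a communication lower bound for a Boolean promise problem. Sections~\ref{sec:network}--\ref{sec:lift} prove that bound.

\subsection{Strict and Weak Constraints}\label{sec:systems}

We use four kinds of constraints on a tuple $a\in\{0,1\}^4$. Each kind $P$ has a \emph{strict} form $S_P$ and a \emph{weak} form $W_P$:
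\[
\begin{array}{l|l|l}
P&S_P&W_P\\\hline
\mathsf{zero}&a_1=0&a_1=0\\
\mathsf{one}&a_1=1&a_1=1\\
\mathsf{eq}&a_1=a_2&a_1=a_2\\
\mathsf{gate}&a_1+a_2=a_3+a_4&|a_1+a_2-a_3-a_4|\le1
\end{array}
\]
Unused arguments are filled with dummy variables. A \emph{system} is a list of such constraints. It is \emph{satisfiable} if some assignment satisfies all the strict forms. It is \emph{$\gamma$-far} if every assignment violates the weak forms of at least a $\gamma$ fraction of the constraints.

\emph{Threshold rounding} of numbers $x_v\in[0,1]$ draws one uniform $\theta\in[0,1]$ and outputs the bits $\one\{x_v>\theta\}$.

\begin{lemma}\label{lem:threshold}
Suppose that a random $a\in\{0,1\}^4$ satisfies $S_P$ with probability $p_S$ and $W_P$ with probability $p_W$. Then threshold rounding of $x=\E a$ satisfies $W_P$ with probability at least $(p_S+p_W)/2$.
\end{lemma}

\begin{proof}
For $\mathsf{zero}$ and $\mathsf{one}$, equality holds. For $\mathsf{eq}$, the failure probability is $|x_1-x_2|\le1-p_S$. For $\mathsf{gate}$, rounding fails only when $\theta$ separates $\{x_1,x_2\}$ from $\{x_3,x_4\}$. This has probability at most
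\[
\tfrac12|x_1+x_2-x_3-x_4|\le\tfrac12\E|a_1+a_2-a_3-a_4|=1-\tfrac12(p_S+p_W).\qedhere
\]
\end{proof}

The following lemma is the core of the lower bound.

\begin{lemma}\label{lem:core}
There is a constant $C_0$ such that the following holds for every large enough odd $L$ and every integer $b\ge C_0L$. Alice and Bob each hold a list of constraints of a fixed length. The concatenated system has at most $2^{2b}$ variables and between $2^b$ and $2^{2b}$ constraints. Deciding whether it is satisfiable or $\frac1{35000L}$-far, with public coins and error $1/3$, takes $2^{\Omega(L)}\cdot b$ bits of communication.
\end{lemma}

\subsection{The Family $\cF^\star$}

Let $\Sigma=\{0,1\}\times\Z_{32}\times(\Z_{32}\cup\{*\})$ and $k=7$. Each predicate reads $a\in\{0,1\}^4$ from the first coordinates of its first four arguments. It reads $z_1,z_2$ from the second coordinates of the next two, and a \emph{mode} $w$ from the third coordinate of the last one. For a kind $P$ and $t,i\in\Z_{32}$, the predicate $f_{P,t,i}$ accepts in three mutually exclusive cases:
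\begin{enumerate}[label=(\alph*)]
\item $w=*$, $z_2-z_1=t$, and $S_P(a)$ holds;
\item $w=i$ and $W_P(a)$ holds;
\item $w=i+1$.
\end{enumerate}
The family $\cF^\star$ consists of all the $f_{P,t,i}$ and the zero predicate.

\begin{lemma}\label{lem:curve}
For all $c\in(0,1)$, we have $\vartheta_{\cF^\star}(c)=c/16$.
\end{lemma}

\begin{proof}
Place all the predicates $f_{\mathsf{eq},t,i}$ on one tuple of variables. The LP value is $1$: take $a=0$, $w=*$, and uniform marginals for $z_1,z_2$. An assignment satisfies at most a $1/32$ fraction of these constraints if $w=*$, and at most a $2/32$ fraction otherwise. Adding zero predicates shows that $\vartheta_{\cF^\star}(c)\le c/16$.

For the converse, we round an arbitrary LP solution. Round all first coordinates with one common threshold, and set the second coordinates arbitrarily. Independently, sample each third coordinate from its marginal. If the sample is not $*$, keep it with probability $1/2$. In every other case, replace it by a uniform element of $\Z_{32}$.

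Consider a constraint with predicate $f_{P,t,i}$. Let $(p_w)$ be the LP marginal of its mode, and let $m_a,m_b,m_c$ be the probabilities of the three cases under its local distribution. Let $\omega$ be the probability that the rounded bits satisfy $W_P$. Then
\[
p_*\ge m_a,\qquad p_i\ge m_b,\qquad p_{i+1}\ge m_c,\qquad\omega\ge m_a+m_b/2,
\]
where the last inequality is by Lemma~\ref{lem:threshold}. The mode is replaced with probability $(1+p_*)/2$. So the rounded assignment satisfies the constraint with probability
\[
\frac{(1+p_*)(1+\omega)}{64}+\frac{p_i\,\omega}2+\frac{p_{i+1}}2 .
\]
The third term is at least $m_c/16$. If $\omega\ge1/8$, then the first term is at least $(1+m_a)^2/64\ge m_a/16$ and the second is at least $m_b/16$. If $\omega<1/8$, then $m_a+m_b<1/4$, so the first term alone is at least $1/64\ge(m_a+m_b)/16$. In both cases the sum is at least $(m_a+m_b+m_c)/16$. Hence $\val_\cI\ge\lp_\cI/16$ for every instance.
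\end{proof}

\subsection{Streaming Lower Bound}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(1) assuming Lemma~\ref{lem:core}]
Put $b=\lfloor(\log n)/3\rfloor$. Let $L$ be the largest odd integer such that $L\le b/C_0$ and $\gamma:=1/(35000L)$ satisfies $c\gamma/64\ge\eps$. Then $L=\Omega(\min\{1/\eps,\log n\})$. By taking $\delta$ small, we may assume that $L$ is large.

\paragraph{Step 1: an auxiliary list.}
Consider the game of Section~\ref{sec:above} with arity $2$, $N=32$, a single cloud of size $\lfloor n/2\rfloor$, and every $\mu_t$ uniform on the diagonal. Turn each edge $(u,v)$ with label $(y_1,y_2)$ into the equation $z_v-z_u=y_2-y_1$ over $\Z_{32}$. This gives a list $\cJ$ of fixed length $m_2$.

Under $\Dyes$, the hidden vector satisfies all the equations. Under $\Dno$, the right-hand sides are independent and uniform. Fix the number $T$ of players to be a large absolute constant. By Hoeffding's inequality and a union bound, with probability at least $0.99$ under $\Dno$, no assignment satisfies more than a $1/25$ fraction of the equations. Also $m_2=O(n)$.

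\paragraph{Step 2: combining two lists.}
Let $\cB$ be a system from Lemma~\ref{lem:core}, of length $m_1$, on variables disjoint from those of $\cJ$. Repeat each entry of $\cB$ consecutively $m_2$ times, and each entry of $\cJ$ consecutively $m_1$ times. Pair the two resulting lists by position.

A pair consists of a constraint of some kind $P$ and an equation with some right-hand side $t$. For each pair, output the $32$ constraints $f_{P,t,i}$, $i\in\Z_{32}$, on its six variables and a mode variable. The same mode variable is used throughout. This gives $M=32m_1m_2$ constraints. Pad with zero predicates to length $\lfloor M/c\rfloor$, and call the result $\cI(\cB,\cJ)$. It has at most $n$ variables and $O(n^2)$ constraints. The fraction of nonzero predicates lies in $[c,c+1/M]$.

If $\cB$ and $\cJ$ are both satisfiable, then mode $*$ gives value at least $c$. Suppose instead that $\cB$ is $\gamma$-far and $\cJ$ has value at most $1/25$. With mode $*$, at most a $1/25$ fraction of the $M$ constraints is satisfied. With any other mode, the fraction is at most $(2-\gamma)/32$. Since $M\ge2^b$, the value is at most
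\[
\Big(c+\frac1M\Big)\Big(\frac1{16}-\frac\gamma{32}\Big)\le\frac c{16}-\frac{c\gamma}{64}\le\frac c{16}-\eps .
\]

\paragraph{Step 3: a hybrid argument.}
Take an algorithm for $\Gap{\cF^\star}{c}{c/16-\eps}$. We may assume that $pS\le\sqrt{\lfloor n/2\rfloor}/(2\cdot10^4T^2)$, since otherwise we are done. For fixed $\cB$, the $T$ players who hold $\cJ$ can run the algorithm on $\cI(\cB,\cJ)$ using $pST$ bits. By Theorem~\ref{thm:game}, its acceptance probabilities under $\Dyes$ and $\Dno$ differ by less than $0.1$.

Now draw $\cJ$ from $\Dno$. If $\cB$ is satisfiable, the algorithm accepts with probability at least $2/3-0.1$. If $\cB$ is $\gamma$-far, it accepts with probability at most $1/3+0.01$. Alice and Bob can draw $\cJ$ with public coins and run the algorithm using $2pS$ bits. A constant number of repetitions then solves the problem of Lemma~\ref{lem:core}. Hence $pS\ge2^{\Omega(L)}b$, which gives the claimed bound.
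\end{proof}

\subsection{A Network of Hidden Switches}\label{sec:network}

We turn to the proof of Lemma~\ref{lem:core}. Let $L=2R+1$ be large. For the rest of this section put $N=2^{20L}$, and take disjoint \emph{layers} $V_0,\dots,V_L$ of size $N$. A \emph{gate} at level $i\in[L]$ is a tuple in $V_{i-1}^2\times V_i^2$. A \emph{network} is a collection of gates. Its incidence graph is the bipartite multigraph that joins each gate to its four entries.

Every gate $e$ receives an independent \emph{pattern} $\xi_e\in\{\pm1\}^4$. The first two signs are uniform, and the last two are the same signs in a uniformly random order. The density of a pattern is
\[
\varphi(\xi)=1+\tfrac12(\xi_1+\xi_2)(\xi_3+\xi_4)+\xi_1\xi_2\xi_3\xi_4 .
\]
A pattern is \emph{constant} if its four signs agree, which happens with probability $1/2$.

\begin{lemma}\label{lem:network}
There is a network with at most $512N$ gates per level such that:
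\begin{enumerate}[label=(\arabic*)]
\item its incidence graph has no cycle of length at most $2L$;
\item with probability at least $0.99$ over the patterns, the following holds. For all $i\in[L]$ and all $A\subseteq V_{i-1}$, $B\subseteq V_i$ of size at least $N/2$, at least $N$ gates in $A^2\times B^2$ have a constant pattern.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $512N$ independent uniform gates at each level. For fixed $i,A,B$, the expected number of gates counted in (2) is at least $16N$. By the Chernoff bound, this number is below $8N$ with probability at most $e^{-2N}$. There are at most $L4^N$ triples $(i,A,B)$, so all the counts are at least $8N$ with probability $1-o(1)$.

The expected number of cycles through exactly $\ell$ gates is at most $L(3\cdot512N)^\ell\,12^\ell N^{-\ell}\le L2^{15\ell}$. So with probability $1-o(1)$ there are at most $N$ cycles through at most $L$ gates. Delete one gate from each of them, without looking at the patterns. By averaging, some outcome of the gates has both properties.
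\end{proof}

Fix such a network. A \emph{signing} $\sigma$ consists of a vector $\sigma_e\in\{\pm1\}^4$ for each gate $e$ and a sign $\sigma_v$ for each $v\in V_0\cup V_L$. It has $K\le2^{21L}$ bits.

A signing defines a system $\cB(\sigma)$ on the variables $(v,\tau)$, where $v$ is a vertex and $\tau\in\{\pm1\}$. For each $\tau$, the system contains:
\begin{itemize}
\item for each gate $e=(v_1,\dots,v_4)$, a $\mathsf{gate}$ constraint on $\big((v_j,\tau\sigma_{e,j})\big)_{j\in[4]}$;
\item for each $v\in V_0\cup V_L$, the constraint that $(v,\tau\sigma_v)$ has value $(1+\tau)/2$.
\end{itemize}
There are at most $1028LN$ constraints.

For $\beta\in\{\pm1\}$, define a distribution $\cD_\beta$ on signings as follows. Draw the patterns, and a uniform sign $x_v$ for every vertex. Set
\[
\sigma_{e,j}=x_{v_j}\xi_{e,j},\qquad\sigma_v=x_v\quad(v\in V_0),\qquad\sigma_v=\beta x_v\quad(v\in V_L).
\]

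\begin{lemma}\label{lem:gap}
Under $\cD_{+1}$, the system $\cB(\sigma)$ is always satisfiable. Under $\cD_{-1}$, it is $\frac1{2056L}$-far with probability at least $0.99$.
\end{lemma}

\begin{proof}
For $\beta=1$, give $(v,\tau)$ the value $(1+\tau x_v)/2$. The unary constraints hold. Each gate constraint sees the bits $(1+\tau\xi_{e,j})/2$, which satisfy its strict form.

For $\beta=-1$, assume the event in Lemma~\ref{lem:network}(2), and fix any assignment. Let $A_i$ be the set of $v\in V_i$ for which $(v,x_v)$ has value $1$. The unary constraints require $(v,x_v)$ to be $1$ on $V_0$ and $0$ on $V_L$. If fewer than $N/2$ of them are violated, then $|A_0|>N/2>|A_L|$. So $|A_{i-1}|\ge N/2\ge|A_i|$ for some $i$.

At least $N$ gates in $A_{i-1}^2\times(V_i\setminus A_i)^2$ have a constant pattern. For each of them, one of its two constraints is on the variables $(v_j,x_{v_j})$. That constraint sees $(1,1,0,0)$, which violates the weak form. In either case at least $N/2$ weak forms are violated.
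\end{proof}

\subsection{The Query Lower Bound}

The \emph{bias} of a nonzero function $Z:\{\pm1\}\to[0,\infty)$ is $(Z(1)-Z(-1))/(Z(1)+Z(-1))$. We first show that a gate contracts biases.

\begin{lemma}\label{lem:contract}
Assume in each item that the resulting function is nonzero.
\begin{enumerate}[label=(\arabic*)]
\item If $Z,Z'$ have biases $t,t'$, then $ZZ'$ has bias at most $|t|+|t'|$ in absolute value.
\item If $Z_2,Z_3,Z_4$ have biases $t_2,t_3,t_4$, then $\xi_1\mapsto\sum_{\xi_2,\xi_3,\xi_4}\varphi(\xi)Z_2(\xi_2)Z_3(\xi_3)Z_4(\xi_4)$ has bias at most $\frac45(|t_2|+|t_3|+|t_4|)$ in absolute value.
\end{enumerate}
By symmetry, item (2) also holds with any coordinate in the role of $\xi_1$, and after negating any arguments of $\varphi$.
\end{lemma}

\begin{proof}
In (1), the bias is $(t+t')/(1+tt')$. Its absolute value is at most $|t|+|t'|$ if $tt'\ge0$, and at most $\max\{|t|,|t'|\}$ otherwise.

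In (2), put $a=|t_2|$ and $u=|t_3|+|t_4|$. The claim is trivial if $a+u\ge5/4$. Otherwise $au/2\le(a+u)^2/8<1/5$, and the absolute value of the bias is
\[
\left|\frac{(t_3+t_4)/2+t_2t_3t_4}{1+t_2(t_3+t_4)/2}\right|\le\frac u2\cdot\frac{1+au/2}{1-au/2}\le\frac{3u}4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:query}
A decision tree that reads $Q$ bits of $\sigma$ distinguishes $\cD_{+1}$ from $\cD_{-1}$ with advantage at most $96\,Q^3(4/5)^{2R}$.
\end{lemma}

\begin{proof}
Put $\theta=4Q(4/5)^R$. The claimed bound equals $6Q\theta^2$, and we may assume it is below $1$. Let a query to any bit of $\sigma_e$ reveal all of $\sigma_e$.

Fix a leaf of the tree. It specifies the signs on a set $E$ of gates and on a set $U\subseteq V_0\cup V_L$, with $|E|+|U|\le Q$. In the definition of $\cD_\beta$, substitute $\beta x_v$ for $x_v$ on the layers $V_{R+1},\dots,V_L$. Since $\varphi(-\xi)=\varphi(\xi)$, the probability of reaching the leaf is
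\begin{equation}\label{eq:leaf}
16^{-|E|}\ \E_x\Big[\prod_{v\in U}\one\{x_v=\sigma_v\}\prod_{e\in E}\varphi(s_e\odot x_{|e})\Big].
\end{equation}
Here $\odot$ is the coordinatewise product. We have $s_e=\sigma_e$, except that the last two signs are negated when $\beta=-1$ and $e$ is at level $R+1$. We move from $\beta=1$ to $\beta=-1$ by changing these vectors one at a time.

Consider the step that changes $s_e$. Remove the factor of $e$ from \eqref{eq:leaf}. If the remaining product vanishes identically, the step has no effect. Otherwise, normalize that product to a distribution $\nu$ on $x$. We claim that
\begin{equation}\label{eq:cavity}
|\E_{x\sim\nu}\,\varphi(s\odot x_{|e})-1|\le3\theta^2\qquad\text{for every }s\in\{\pm1\}^4 .
\end{equation}

In the incidence graph of $E$, take the ball of radius $L=2R+1$ around $e$. It is a tree, by Lemma~\ref{lem:network}(1). Removing $e$ leaves four trees, rooted at the vertices of $e$. Call a vertex \emph{inner} if it lies in one of these trees and fewer than $R$ gates separate it from the root. The roots lie in $V_R\cup V_{R+1}$, so no inner vertex lies in $V_0\cup V_L$.

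Condition $\nu$ on any values of the other vertices that have positive probability. Every gate of $E\setminus\{e\}$ that contains an inner vertex belongs to one of the four trees. So the four roots become independent, and the law of each root is computed from the leaves upward by the operations of Lemma~\ref{lem:contract}. All the functions that arise are nonzero, because the conditioning has positive probability.

An inner leaf has bias $0$. A conditioned leaf has bias $\pm1$ and is separated from the root by $R$ gates, and there are at most $4Q$ such leaves. Each root therefore has bias at most $4Q(4/5)^R=\theta$ in absolute value. By the formula for $\varphi$, its conditional expectation is within $2\theta^2+\theta^4\le3\theta^2$ of $1$. Averaging over the conditioning proves \eqref{eq:cavity}.

So each step multiplies \eqref{eq:leaf} by at least $(1-3\theta^2)/(1+3\theta^2)\ge1-6\theta^2$. There are at most $Q$ steps. Hence every leaf is at least $1-6Q\theta^2$ times as likely under $\cD_{-1}$ as under $\cD_{+1}$, and the two distributions on leaves are within total variation $6Q\theta^2$.
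\end{proof}

\subsection{From Queries to Communication}\label{sec:lift}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $\Psi(\sigma)=1$ if $\cB(\sigma)$ is satisfiable, and $\Psi(\sigma)=0$ if it is $\frac1{2056L}$-far. By Lemmas~\ref{lem:gap} and~\ref{lem:query}, computing $\Psi$ with error $0.4$ takes $2^{\Omega(L)}$ queries.

For each bit $h\in[K]$ of the signing, give Alice $a_h\in\mathbb F_2^b$ and Bob $a'_h\in\mathbb F_2^b$, and put $\sigma_h=(-1)^{\langle a_h,a'_h\rangle}$. Since $K\le2^{21L}$, Theorem~\ref{thm:lifting} applies when $C_0$ is large. It shows that computing $\Psi(\sigma)$ takes $2^{\Omega(L)}b$ bits. It remains to turn the two inputs into a system without communication.

A \emph{block} is a set of variables indexed by $(j,\tau)\in\mathbb F_2^b\times\{\pm1\}$. Create one block for each vertex of the network. Each bit $h$ belongs to a vertex $v$, either as the sign of an entry of a gate or as $\sigma_v$. Let $B_{h,0}$ be the block of $v$, and create four new blocks $B_{h,1},\dots,B_{h,4}$. Join $B_{h,r-1}$ to $B_{h,r}$ by $\mathsf{eq}$ constraints along the permutation
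\[
\begin{array}{ll}
(j,\tau)\mapsto\big(j,(-1)^{\langle a_h,j\rangle}\tau\big)&\text{for }r=1,3\text{ (written by Alice)},\\[2pt]
(j,\tau)\mapsto(j+a'_h,\tau)&\text{for }r=2,4\text{ (written by Bob)}.
\end{array}
\]
The composition of the four permutations is $(j,\tau)\mapsto(j,\sigma_h\tau)$. So the variable $(j,\tau)$ of $B_{h,4}$ is tied to the variable $(j,\tau\sigma_h)$ in the block of $v$, by its own path of four equalities.

For each $(j,\tau)$, Alice adds the following constraints, which do not depend on the inputs. For each gate, she puts a $\mathsf{gate}$ constraint on the variables $(j,\tau)$ of the blocks $B_{h,4}$ of its four bits. For each bit $h$ of the form $\sigma_v$, she requires the variable $(j,\tau)$ of $B_{h,4}$ to equal $(1+\tau)/2$.

The result consists of $2^b$ disjoint copies of $\cB(\sigma)$, in which every constraint reaches its variables through at most $16$ private equalities. If $\cB(\sigma)$ is satisfiable, so is the new system. Conversely, suppose that the values on the vertex blocks violate the weak form of a constraint in some copy. Then the new system has a weak violation at that constraint or at one of its private equalities. So if $\Psi(\sigma)=0$, the new system is $\frac1{17\cdot2056L}$-far, and $17\cdot2056<35000$.

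The lengths of the two lists do not depend on the inputs. There are at least $2^b$ constraints, and at most $2^{b+22L}\le2^{2b}$ variables and constraints.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:threshold}, the strict forms of a $\gamma$-far system have LP value at most $1-\gamma$. Lemma~\ref{lem:core} therefore shows that the exponential dependence on $1/\eps$ in Theorem~\ref{thm:alg} is already necessary for the Boolean family $\{S_{\mathsf{zero}},S_{\mathsf{one}},S_{\mathsf{eq}},S_{\mathsf{gate}}\}$.
\end{remark}

\section{Passes and Randomness}

\subsection{The Number of Passes}

Let $\cF_{\mathrm{cut}}$ consist of the Boolean predicates $a_1=0$, $a_1=1$ and $a_1=a_2$. This is the minimum $s$--$t$ cut problem. By Lemma~\ref{lem:threshold}, every instance has $\val_\cI=\lp_\cI$, so $\vartheta_{\cF_{\mathrm{cut}}}(c)=c$.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(2)]
Take an input of noisy gap cycle counting with parameter $\ell$, and put an equality constraint on each edge. Give each vertex the constraint ``$=0$'' with probability $1/(10\ell)$, and the constraint ``$=1$'' with the same probability, all independently. The \emph{cost} of an instance is the minimum number of violated constraints.

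Suppose that a component has $n_0$ and $n_1$ unary constraints of the two sorts. Its cost is at most $\min\{n_0,n_1\}\le n_0n_1$, and is at least $1$ if both numbers are positive. So two $\ell$-cycles have expected cost at most $0.02$, while a $2\ell$-cycle has expected cost at least $(1-e^{-0.2})^2>0.03$. The paths contribute equally in the two cases.

Let $E_1$ and $E_2$ be the expected total costs for short and long cycles, and put $D=\kappa n/(600\ell)$. Then $E_1\le n$ and $E_2\ge E_1+3D$. The components are independent and have bounded size, so the cost is within $o(n)$ of its mean with probability $1-o(1)$.

So far there are at most $3n$ constraints. Let $M=\lceil3n/\min\{1-c,2c-1\}\rceil$. On a new variable, add $\lfloor(1-c)M-E_1-D\rfloor$ contradictory pairs of unary constraints. The choice of $M$ makes this number nonnegative and keeps the total at most $M$. Fill up to exactly $M$ constraints with copies of ``$=0$'' on another new variable.

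With probability $1-o(1)$, the value is at least $c$ for short cycles, and at most $c-D/M=c-\Omega(1/\ell)$ for long cycles. We may thus take $\ell=\Theta(1/\eps)$. There are $2^{O(n\log n)}$ input streams, so by Newman's argument~\cite{New91} all the randomness can be replaced by a stored seed of $O(\log n)$ bits. Theorem~\ref{thm:AN} now gives the bound $n^{1-O(\eps p)}$.
\end{proof}

\subsection{Deterministic Algorithms}

The lower bound is a cut-and-paste argument, like the one for deterministic estimation of frequency moments~\cite{AMS99}.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Write $\rho=\rho(\cF)$. The algorithm accepts if and only if at least a $c$ fraction of the constraints have nonzero predicates. It accepts every YES instance, and every instance that it accepts has value at least $\thF^{\det}(c)$.

For the lower bound, fix $\eta>0$. We show that distinguishing value $1$ from value at most $\rho+2\eta$ needs $pS=\Omega(n)$, on streams of a fixed length that use only nonzero predicates. The theorem follows, after padding with the zero predicate if it belongs to $\cF$.

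Take an instance $\cJ$ of value at most $\rho+\eta$ whose constraints have nonzero predicates $f_1,\dots,f_r$. Choose $b^i\in f_i^{-1}(1)$ for each $i$. Assume that $q$ divides $n$, and call $x\in\Sigma^n$ \emph{balanced} if every symbol appears $n/q$ times. For balanced $x$, let $B_x$ list, for each $i\in[r]$, all constraints $((v_1,\dots,v_k),f_i)$ with $(x_{v_1},\dots,x_{v_k})=b^i$. Each $i$ contributes $(1-o(1))(n/q)^k$ constraints, and $x$ satisfies all of them.

Let $K$ be a large constant, and put $u_{x,\sigma}(v)=q\cdot\one\{x_v=\sigma\}-1$. By a random choice and Hoeffding's inequality for sampling without replacement, there is a set $X$ of $2^{\Omega(n)}$ balanced strings such that
\[
|\E_v\,u_{x,\sigma}(v)u_{x',\sigma}(v)|\le1/K\qquad\text{for all distinct }x,x'\in X\text{ and all }\sigma\in\Sigma .
\]
Run the algorithm on $K$ consecutive copies of $B_x$, and record its memory after each copy in each pass. If $K2^{pSK}<|X|$, then $K$ distinct strings $x^1,\dots,x^K\in X$ have the same record. The algorithm then has this record on $B_{x^1}\cdots B_{x^K}$ as well, so it accepts that instance.

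We bound the value of that instance. Let $\tau$ be an assignment, $\nu$ its empirical distribution, and $\nu_{t,\sigma}$ its empirical distribution on $\{v:x^t_v=\sigma\}$. For $\sigma,\sigma'\in\Sigma$ and suitable signs $s_t$,
\[
\E_t\,|\nu_{t,\sigma}(\sigma')-\nu(\sigma')|=\E_v\big[\one\{\tau(v)=\sigma'\}\,\E_t\,s_tu_{x^t,\sigma}(v)\big]\le\|\E_t\,s_tu_{x^t,\sigma}\|_2\le\sqrt{q/K}.
\]
The value of $\tau$ is therefore at most
\[
\E_{t,i}\,f_i(\nu_{t,b^i_1},\dots,\nu_{t,b^i_k})+o(1)\le\E_i\,f_i(\nu,\dots,\nu)+kq\sqrt{q/K}+o(1).
\]
The first term on the right is the expected value of a random assignment to $\cJ$, so it is at most $\rho+\eta$. For large $K$ and $n$, the accepted instance has value at most $\rho+2\eta$, a contradiction. Hence $K2^{pSK}\ge|X|$, and $pS=\Omega(n)$.
\end{proof}

\end{document}
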